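\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Si}{\Sigma}
\newcommand{\M}{\mathcal M}
\newcommand{\Rep}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tri}{\triangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[The volume formula for a nonorientable 2-manifold]
{A short proof of the volume formula for flat connections on a
nonorientable 2-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Ho and Jeffrey for the
volume of the moduli space of flat connections on a nonorientable
2-manifold. The factor depending on the metric comes from the area of a
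plane region. Witten's formula for the orientable part is proved rather
than quoted: it comes from the determinant of one block triangular
matrix. We also justify the character sums in genus one, where they
need not converge absolutely.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HJ} Ho and Jeffrey attached a volume to the moduli space of
flat connections on a nonorientable 2-manifold. They cut the manifold
into a Riemann surface with boundary and one or two M\"obius strips,
and integrated the symplectic volume belonging to the first piece
against Riemannian measures belonging to the strips. The result is
Witten's character sum \cite{W} times a factor determined by the
metrics on the strips.

Their derivation consists of a solution of Laplace's equation on a
triangle, Witten's formula for a surface with boundary, and some
integrals of characters. The difficulty lies in the middle step, the
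identification of symplectic volume with Haar measure, which is quoted
from \cite{W}. Here we prove it by linear algebra. The symplectic form
is the restriction of a bilinear form which is not skew-symmetric but
is block triangular, and the block belonging to a handle is a product
of three unipotent matrices. The first step is replaced by the map
$z\mapsto z^k$. Apart from the description of the moduli space and its
symplectic form, we quote only textbook facts about compact groups and
their actions: the slice theorem, Schur orthogonality, the
Peter--Weyl and Frobenius--Schur theorems, and Weyl's integration,
character and dimension formulas.

Section 2 treats the metric on the M\"obius strip, recalls the
definition of the volume and states the formula
(Theorem \ref{t:main}). Remark \ref{r:meaning} explains how this volume
differs from the $L^2$ volume for the closed surface. Section 3
discusses earlier approaches and gives the proof. The Appendix
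evaluates the metric factor in the hyperbolic case.

\section{The metric and the volume}

\subsection{Preliminaries}

Let $G$ be a compact connected semisimple Lie group with centre $Z(G)$,
maximal torus $T$ and Weyl group $W$. Write $|G|$ and $|T|$ for the
dimensions. An invariant inner product on $\g$ gives Riemannian
measures $\vol$ on $G$, $T$ and $G/T$, with total masses $\Vol G$,
$\Vol T$ and $\Vol G/\Vol T$. In integrals over groups, $dg$, $du$,
\dots\ denote Haar measures of mass one. Let $F$ be the class function
with
\[
F(s)=\det(1-\Ad_s)|_{\ft^\perp}=\prod_{\beta>0}|1-s^\beta|^2
\qquad(s\in T),
\]
the product being over the positive roots; $s$ is \emph{regular} if
$F(s)\ne0$. An irreducible representation $\alpha$ has character
$\chi_\alpha$, dimension $d_\alpha$ and indicator
$f_\alpha=\int_G\chi_\alpha(g^2)\,dg$. By the Frobenius--Schur theorem
\cite{BD}, $f_\alpha$ is $1$, $-1$ or $0$ according as $\alpha$ is
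real, quaternionic or not self-conjugate.

Let $P$ be the projective plane. As in \cite{HJ}, the M\"obius strip
$P\setminus D$ is made from a geodesic triangle $\tri$ by gluing two
sides of length $L$ which meet at an angle $\phi<\pi$. In geodesic
polar coordinates at their common vertex the metric is assumed to be
$d\rho^2+g_{22}(\rho)\,d\sigma^2$, and
$\tri=\{0\le\sigma\le\phi,\ \rho\le\rho_3(\sigma)\}$. Put
\[
k=\frac\pi\phi,\qquad
\tau(\rho)=\exp\int^\rho\frac{dt}{\sqrt{g_{22}(t)}},\qquad
\tau_3(\sigma)=\tau(\rho_3(\sigma)),
\]
for a fixed choice of primitive. Ho and Jeffrey represent $Y\in\g$ by
the harmonic form $d\xi_Y$, where $\xi_Y=Y\tau^k\cos k\sigma$. They
give ${\rm Hom}(\pi_1(P\setminus D),G)=G$ the invariant metric
\[
\Gamma(Y,Y)=\int_\tri\la d\xi_Y\wedge *d\xi_Y\ra .
\]
This integral is unchanged when the metric defining $*$ is multiplied
by a positive function, so conformally equivalent metrics are covered
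as well.

\begin{lm}\label{l:area}
We have $\Gamma=kh(\phi)\la\ ,\ \ra$, where
$h(\phi)=\frac12\int_0^\phi\tau_3^{2k}\,d\sigma$. Hence
\[
\vol_\Gamma=H(\phi)\vol,\qquad H(\phi)=(kh(\phi))^{|G|/2}.
\]
\end{lm}

\begin{proof}
The metric is $g_{22}\,((d\log\tau)^2+d\sigma^2)$, so
$w=\tau^ke^{ik\sigma}$ maps the interior of $\tri$ conformally and
injectively into the upper half plane. There
$\xi_Y=Y\operatorname{Re}w$, whose energy is $\la Y,Y\ra$ times the
area of $w(\tri)$. In polar coordinates this area is
$\frac12\int_0^\phi\tau_3^{2k}\,k\,d\sigma$.
\end{proof}

\subsection{Metrics of constant curvature on the triangle}
\label{ss:const}

Put $x=\cos(\sigma-\phi/2)/\cos(\phi/2)$. In the hyperbolic, Euclidean
and spherical cases respectively, the equation of the third side gives
$\tau_3$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
g_{22}&\tau&\text{third side}&\tau_3\\ \hline
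\sinh^2\rho&\tanh\frac\rho2&\coth\rho=x\coth L&
 x\coth L-\sqrt{x^2\coth^2L-1}\\
\rho^2&\rho&\rho=L/x&L/x\\
\sin^2\rho&\tan\frac\rho2&\cot\rho=x\cot L&
 \sqrt{x^2\cot^2L+1}-x\cot L
\end{array}
\]
Lemma \ref{l:area} then yields the functions $h$ of
\cite[\S\S2.2--2.4]{HJ}. (In the Euclidean equation of the third side
given there, $L$ stands for the altitude.)

\subsection{$\Si$ is the connected sum of a Riemann surface with $r$
copies of $P$}

Let $\Si_\ell$ be a Riemann surface of genus $\ell\ge1$, and let
$\Si_{\ell,r}$ be obtained from it by removing $r\ge1$ discs. Attaching
M\"obius strips with angles $\phi_1,\dots,\phi_r$ gives a closed
nonorientable surface $\Si$.

For regular $s_1,\dots,s_r\in G$, let $\M(\Si_\ell,s)$ be the moduli
space of flat connections on $\Si_{\ell,r}$ with $j$-th boundary
holonomy conjugate to $s_j$. We may fix the connection along the
boundary once and for all, with holonomies $s_j$. On variations
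$\dot A_1,\dot A_2$ of such connections the symplectic form \cite{AB},
normalized as in \cite{W}, is
\begin{equation}\label{e:omega}
\omega(\dot A_1,\dot A_2)=\frac1{4\pi^2}\int_{\Si_{\ell,r}}
\la\dot A_1\wedge\dot A_2\ra .
\end{equation}
As usual, $\Vol\M(\Si_\ell,s)$ is the symplectic (equivalently,
K\"ahler) volume of the smooth part on which the stabilizer is $Z(G)$.
This part has dimension
\[
m=(2\ell+r-2)|G|-r|T|.
\]

The volume computed in \cite[\S\S2.5--2.6]{HJ} is given by
\begin{align}
\Vol\Rep(\Si_\ell,s)&=\Vol G\cdot\Vol\M(\Si_\ell,s)
 \prod_{j=1}^r\frac{\Vol T}{\sqrt{F(s_j)}\,\Vol G},\label{e:based}\\
\Vol\Rep(\Si)&=\int_{G^r}\Vol\Rep(\Si_\ell,g_1^2,\dots,g_r^2)
 \prod_{j=1}^r d\vol_{\Gamma_j}(g_j),\label{e:glue}
\end{align}
and $\Vol\M(\Si)=\Vol\Rep(\Si)/\Vol G$. The squares appear because the
boundary of a M\"obius strip winds twice around its core.

\begin{thm}\label{t:main}
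For all $\ell\ge1$ and $r\ge1$,
\[
\Vol\Rep(\Si)=\frac{\sharp Z(G)\,(\Vol G)^{2\ell+r-1}}{(2\pi)^m}\,
H(\phi_1)\cdots H(\phi_r)
\sum_\alpha\frac{f_\alpha^{\,r}}{d_\alpha^{\,2\ell+r-2}} .
\]
The series converges absolutely unless $\ell=r=1$ and $\g$ has a
summand $\mathfrak{su}(2)$. In that case the formula holds in
$(0,\infty]$, the series being the limit as $n\to\infty$ of the sum
over those $\alpha$ whose $\mathfrak{su}(2)$ tensor factors all have
dimension at most $n$.
\end{thm}

The cases $r=1$ and $r=2$ are the two formulas of
\cite[\S\S2.5--2.6]{HJ}; for $r=2$ the sum is
$\sum_{\alpha=\bar\alpha}d_\alpha^{-2\ell}$. Our hypotheses are those
needed for the right side to make sense: $Z(G)$ is infinite if $G$ is
not semisimple, and for $\ell=0$ the terms of those two series do not
tend to zero.

\begin{rem}
For $r=2$, the version of (\ref{e:based}) displayed in \cite{HJ} has
one more factor $\Vol G$, which is dropped later in their calculation.
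The normalization (\ref{e:based}) is the one that agrees with both of
their final formulas.
\end{rem}

\begin{rem}\label{r:meaning}
In \cite{HJ} the quantity (\ref{e:glue}) is called the Riemannian
volume. It cannot in general be the volume of the $L^2$ metric on
harmonic forms of the closed surface $\Si$. Indeed, multiplying all
lengths by $\lambda$ leaves that metric unchanged, but in the Euclidean
case it multiplies $H(\phi)$ by $\lambda^{k|G|}$. Theorem \ref{t:main}
concerns (\ref{e:glue}), the integral evaluated in \cite{HJ}, and we
make no claim about the $L^2$ volume.
\end{rem}

\section{Symplectic volume and Haar measure}

The symplectic volume has been computed in several ways.
\begin{itemize}
\item Witten \cite{W} identified it with Reidemeister torsion, and also
derived it from the Verlinde formula. Liu \cite{Liu} combined torsion
with the heat kernel, and treated nonorientable surfaces too.
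\item Forman \cite{Fo} and King and Sengupta \cite{KS,Se1,Se2} obtained
it as a limit of the Yang--Mills measure. The latter work uses a
determinant identity expressing the Pfaffian of $\omega$ as a ratio of
two Jacobians.
\item Meinrenken and Woodward \cite{MW} used cobordism. Alekseev,
Meinrenken and Woodward \cite{AMW} built a Liouville measure for group
valued moment maps from the Clifford algebra, proved that fusion
preserves it, and showed that on $G^{2\ell}$ it is Haar measure.
\end{itemize}

Our argument is closest to that of King and Sengupta, and
(\ref{e:pf}) below is an identity of their type. The saving comes from
not making the form skew-symmetric. Triangularity then does the work
of the gluing and fusion theorems, for all handles and holes at once,
and no torsion, spinors or heat kernels are needed. The form itself is
a version of Turaev's homotopy intersection form \cite{Tu}, whose
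matrix is familiar from the theory of the Magnus representation
\cite{Pe}; \v Severa \cite{Sev} uses the corresponding non-skew tensor
in quasi-Poisson geometry. Evaluating $\omega$ on a polygon is standard
\cite{Go,AM}. The character integrals of \S\ref{ss:sum} go back to
Frobenius and Schur, and were applied to Haar volumes of representation
varieties in \cite{W,MP,HJ}.

\subsection{$\Si$ is a Riemann surface with $r$ holes}

Fix regular $s_1,\dots,s_r\in T$, allowing $r=0$ for the moment. Let
$X=G^{2\ell}\times(G/T)^r$ and define $\Phi:X\to G$ by
\[
\Phi=Q(a,b)\prod_{j=1}^r u_js_ju_j^{-1},\qquad
Q(a,b)=\prod_{i=1}^\ell a_ib_ia_i^{-1}b_i^{-1}.
\]
The group $G$ acts by conjugation on the $a_i,b_i$ and by left
multiplication on the $u_jT$; let $\zeta_X$ be the vector field
generated by $\zeta\in\g$. If each $s_j$ has centralizer $T$, which
holds for almost all $s$, then holonomy identifies $\M(\Si_\ell,s)$
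with $\Phi^{-1}(1)/G$. Put $\theta=d\Phi\,\Phi^{-1}$.

Spell out $\Phi=g_1\cdots g_n$ as a word in $n=4\ell+3r$ letters, and
let $p_i=g_1\cdots g_i$, $p_0=1$. For a tangent vector $v$ to
$G^{2\ell}\times G^r$ put
\[
\xi_i=dp_i(v)\,p_i^{-1},\qquad
x_i=\xi_i-\xi_{i-1}=\Ad_{p_{i-1}}\bigl(dg_i(v)\,g_i^{-1}\bigr),
\]
and use primes for a second vector $v'$. Define
\begin{equation}\label{e:B}
B(v,v')=\sum_i\Bigl\la\frac{\xi_{i-1}+\xi_i}2,\,x_i'\Bigr\ra
=\sum_{i<j}\la x_i,x_j'\ra+\frac12\sum_i\la x_i,x_i'\ra .
\end{equation}

\begin{lm}\label{l:B}
The form $B$ descends to $X$, and at every point of $X$:
\begin{enumerate}
\item[(a)] its determinant in an orthonormal basis is $\prod_jF(s_j)$;
\item[(b)] $B(v,v')+B(v',v)=\la\theta(v),\theta(v')\ra$;
\item[(c)] $B(\zeta_X,v')=\la\zeta,\theta(v')\ra$.
\end{enumerate}
\end{lm}

\begin{proof}
Split the tangent space orthogonally into one block for each handle
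$(a_i,b_i)$ and one for each hole $u_j$. A vector in a block has
$x_i=0$ outside the letters of that block. So $B$ is block triangular,
by the second expression in (\ref{e:B}).

For a handle the four $x_i$ have the form $x,\,y,\,-Rx,\,-Sy$, where
$(x,y)\in\g\oplus\g$ are isometric coordinates and $R,S\in\Ad G$. By
(\ref{e:B}) the diagonal block is
\[
\begin{pmatrix}1-R&1-S+R^{-1}S\\-R&1-S\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-R&1\end{pmatrix}
\begin{pmatrix}1&R^{-1}S\\0&1\end{pmatrix},
\]
of determinant $1$.

For a hole the three $x_i$ are $x,\,0,\,-Sx$, where
$x=\Ad_p(u_j^{-1}du_j(v))$, $S=\Ad_{ps_jp^{-1}}$, and $p$ is the
partial product ending in $u_j$. The diagonal block is
$\la x,(1-S)x'\ra$, and the off-diagonal blocks involve $x$ only
through $x-Sx$. Vectors tangent to $u_jT$ have $Sx=x$, so they are null
on both sides. As the $\xi_i$ are invariant under the right action of
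$T^r$, the form descends to $X$. The block on $G/T$ has determinant
$F(s_j)$, which proves (a).

Statement (b) follows from $\sum x_i=\theta(v)$. For $v=\zeta_X$ we
have $\xi_i=\zeta-\epsilon_i\Ad_{p_i}\zeta$, where $\epsilon_i=0$ if
the letter $g_i$ is some $u_j$ or $s_j$, and $\epsilon_i=1$ otherwise
(also for $i=0$). The first expression in (\ref{e:B}) gives
\[
B(\zeta_X,\cdot)=\la\zeta,\theta\ra-\frac12\sum_i
\la\zeta,\ \epsilon_{i-1}\,dg_i\,g_i^{-1}+\epsilon_i\,g_i^{-1}dg_i\ra .
\]
In the sum the constant letters $s_j$ contribute nothing, and every
other letter cancels against its inverse. This proves (c).
\end{proof}

By (a) and (c), $\zeta$ is orthogonal to the image of $\theta$ exactly
when $\zeta_X=0$. Thus $\Phi$ is a submersion on the open set
$X^*\subset X$ of points with stabilizer $Z(G)$. Taking $r=0$, we see
that $Q$ is a submersion on the open set $U\subset G^{2\ell}$ of tuples
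with centralizer $Z(G)$.

\begin{lm}\label{l:stokes}
On $\Phi^{-1}(1)\cap X^*$ the form $B$ is the pullback of
$4\pi^2\omega$.
\end{lm}

\begin{proof}
Cut $\Si_{\ell,r}$ open to a polygon whose sides spell the word $\Phi$.
On the polygon a flat connection is $A=\Psi^{-1}d\Psi$, with $\Psi=p_i$
at the $i$-th vertex. A variation of it is
$\dot A=\Ad_\Psi^{-1}d\xi$, where $\xi=\dot\Psi\Psi^{-1}$ has vertex
values $\xi_i$. By Stokes' theorem $4\pi^2\omega$ equals
$\oint\la\xi,d\xi'\ra$.

On the sides $s_j$ both $\xi$ and $\xi'$ are constant. On two glued
sides the values of $\Psi$ differ by a left factor $\gamma\in G$
constant along the side, so the values of $\xi$ are related by
$\xi\mapsto\Ad_\gamma\xi+c$ with $c$ constant, and similarly for
$\xi'$. The two sides together therefore contribute
$-\la c,\Ad_\gamma\int d\xi'\ra$, which depends only on the vertex
values. The affine interpolations of the vertex values obey the same
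relations, so we may use them in place of $\xi$ and $\xi'$. The
integral then becomes (\ref{e:B}).
\end{proof}

A submersion $f$ from a Riemannian manifold to $G$ induces a density
$\vol/df$ on each fibre. Its value on a basis tangent to the fibre is
the volume spanned by that basis together with lifts of an orthonormal
basis tangent to $G$. Define a class function $\nu:G\to[0,\infty]$ by
\[
(\Vol G)^{2\ell-1}\,\nu(y)=\int_{U\cap\{Q=y^{-1}\}}\vol/dQ .
\]

\begin{pro}\label{p:haar}
The pushforward of the Haar probability measure under $Q$ is
$\nu(y)\,dy$. For $r\ge1$ and almost all $s$,
\[
\Vol\Rep(\Si_\ell,s)=\frac{\sharp Z(G)(\Vol G)^{2\ell-1}}{(2\pi)^m}
\int_{G^r}\nu\Bigl(\prod_ju_js_ju_j^{-1}\Bigr)\,du .
\]
\end{pro}

\begin{proof}
Let $N_s=\Phi^{-1}(1)\cap X^*$, and let $e$ be an orthonormal basis of
$\g$. At a point of $N_s$, extend the vectors $e_X$ by vectors $v$ to a
basis of $\ker\theta$, and choose vectors $w$ with $\theta(w)=e$. By
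Lemma \ref{l:B}(b),(c) and Lemma \ref{l:stokes}, the matrix of $B$ in
the basis $(e_X,v,w)$ is
\[
\begin{pmatrix}0&0&1\\0&4\pi^2\omega&*\\-1&*&*\end{pmatrix}.
\]
Comparing its determinant with Lemma \ref{l:B}(a), we get
\begin{equation}\label{e:pf}
(2\pi)^m\,|\det\omega(v_i,v_j)|^{1/2}
=\vol(e_X,v,w)\prod_j\sqrt{F(s_j)} .
\end{equation}
The square root on the left is the Liouville density evaluated on $v$.
Each orbit is a copy of $G/Z(G)$, so
\begin{equation}\label{e:level}
\Vol\M(\Si_\ell,s)=\frac{\sharp Z(G)}{(2\pi)^m\Vol G}
\prod_j\sqrt{F(s_j)}\ \int_{N_s}\vol/d\Phi .
\end{equation}
On the part of $N_s$ lying over $U$, integrate first with the $u_j$
held fixed. This part contributes
\[
(\Vol G)^{2\ell-1}\Bigl(\frac{\Vol G}{\Vol T}\Bigr)^{r}
\int_{G^r}\nu\Bigl(\prod_ju_js_ju_j^{-1}\Bigr)du
\]
to the integral in (\ref{e:level}). By (\ref{e:based}) this is the
stated formula, once we check that only null sets have been discarded.

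First, $U$ has full measure. Almost every $a_1$ generates a dense
subgroup of a maximal torus, say $T$. Fix $\zeta\in\ft$ on which no
root vanishes. Each root component of $\Ad_b\zeta$ is an analytic
function of $b$ with nonzero derivative at $b=1$, so all of them are
nonzero for almost every $b=b_1$. An element commuting with such $a_1$
and $b_1$ lies in $T$ and fixes $\Ad_{b_1}\zeta$. It is thus in the
kernel of every root, hence central. By Fubini's theorem, $\nu(y)\,dy$
is therefore the distribution of $Q(a,b)^{-1}$. This is also the
distribution of $Q(a,b)$, as one sees by reversing the order of the
$2\ell$ variables.

Second, let the regular $s$ vary, and let
$N=\{(x,s):x\in N_s\}$. This manifold submerses to $T^r$, because
$\Phi$ is a submersion on $X^*$. It also submerses to $G^{2\ell}$,
because $(u_rT,s_r)\mapsto u_rs_ru_r^{-1}$ is a local diffeomorphism.
So the part of $N$ not lying over $U$ is null, and it meets almost
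every $N_s$ in a null set.
\end{proof}

\subsection{$\Si$ is a connected sum with projective planes}
\label{ss:sum}

We now prove Theorem \ref{t:main}. Squaring preserves Haar measure on
$T$. Weyl's integration formula therefore gives, for every class
function $\psi\ge0$,
\[
\int_G\psi(g^2)\,dg=\frac1{\sharp W}\int_T\psi(t^2)F(t)\,dt
\le\frac{\max F}{\sharp W}\int_T\psi\,dt=\max F\int_G\frac\psi F\,dg .
\]
So the distribution of $g^2$, which is conjugation invariant, has a
density
\begin{equation}\label{e:kappa}
\kappa_1\le(\max F)/F .
\end{equation}
By convolution $g_1^2\cdots g_r^2$ has a density $\kappa_r$. In
particular we may insert Proposition \ref{p:haar} into (\ref{e:glue}).
Using Lemma \ref{l:area} and absorbing the conjugation by $u_j$ into
$g_j$, we find
\[
\Vol\Rep(\Si)=\frac{\sharp Z(G)(\Vol G)^{2\ell+r-1}}{(2\pi)^m}\,
H(\phi_1)\cdots H(\phi_r)\int_G\nu\kappa_r\,dy .
\]
It remains to show that
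\begin{equation}\label{e:pair}
\int_G\nu\kappa_r\,dy=\sum_\alpha f_\alpha^{\,r}d_\alpha^{\,2-2\ell-r}.
\end{equation}

Schur's lemma gives
$\int\alpha(aba^{-1})\,da=(\chi_\alpha(b)/d_\alpha)\,{\rm Id}$, and
then
\[
\iint\alpha(aba^{-1}b^{-1})\,da\,db=\frac{\rm Id}{d_\alpha^2},\qquad
\int\alpha(g^2)\,dg=\frac{f_\alpha}{d_\alpha}\,{\rm Id}.
\]
Multiplying these scalar matrices and taking traces,
\begin{equation}\label{e:coef}
\int_G\nu\chi_\alpha\,dy=d_\alpha^{\,1-2\ell},\qquad
\int_G\kappa_r\chi_\alpha\,dy=f_\alpha^{\,r}d_\alpha^{\,1-r}.
\end{equation}

Let $n_i-1\ge0$ be the values of the highest weight of $\alpha$ on the
simple coroots. All factors in Weyl's dimension formula are at least
$1$, and those of the simple coroots are the $n_i$. Hence
$d_\alpha\ge\prod n_i$ and $\sum d_\alpha^{-2}<\infty$. By
(\ref{e:coef}),
\begin{equation}\label{e:nu}
\nu=\sum_\alpha d_\alpha^{\,1-2\ell}\chi_\alpha\quad\text{in }L^2(G).
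\end{equation}
If $\ell\ge2$ this series converges uniformly, since
$|\chi_\alpha|\le d_\alpha$. If $r\ge2$ then $\kappa_r\in L^2(G)$ by
(\ref{e:coef}). In either case we may integrate (\ref{e:nu}) term by
term against $\kappa_r$, which gives (\ref{e:pair}). This proves
Theorem \ref{t:main} unless $\ell=r=1$.

\subsection{$\Si$ is the connected sum of a torus with $P$}

Let $\ell=r=1$. Here the termwise integration, carried out formally in
\cite{HJ}, needs an argument. For $z\in Z(G)$ let $z_\alpha$ be the
scalar by which $z$ acts in $\alpha$, and put
$I(z)=\int_G\nu(zg^2)\,dg$. Squaring is smooth and surjective, so the
preimage of a set of positive measure has positive measure. Hence
$I(z)>0$. We first prove
\begin{equation}\label{e:twist}
I(z)=\sum_\alpha z_\alpha f_\alpha/d_\alpha
\end{equation}
for two kinds of groups.

\smallskip\noindent
\emph{No summand $\mathfrak{su}(2)$.} Every node $i$ of the Dynkin
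diagram has a neighbour $j$. The sum of the two simple coroots is a
coroot, and contributes $(n_i+n_j)/2\ge\sqrt{n_in_j}$ to the dimension
formula. So $d_\alpha\ge\prod n_i^{3/2}$ and
$\sum d_\alpha^{-1}<\infty$. Let $q$ be the number of positive roots,
and define class functions $\psi_n$ by
\[
\psi_n(t)=\prod_{\beta>0}
\Bigl(1-\Bigl(\frac{2+t^\beta+t^{-\beta}}4\Bigr)^n\Bigr)
\qquad(t\in T).
\]
They increase to $1$ on the regular set, and $0\le\psi_n\le n^qF$. By
(\ref{e:kappa}), $\psi_n\kappa_1$ is bounded, so (\ref{e:nu}) gives
\[
\int_G\nu(zg^2)\psi_n(g^2)\,dg
=\sum_\alpha\frac{z_\alpha}{d_\alpha}\int_G(\psi_n\chi_\alpha)(g^2)\,dg .
\]
The Fourier coefficients of the $W$-invariant function $\psi_n|_T$ have
absolute sum at most $2^q$. By Weyl's character formula, the same is
true of the coefficients of $\psi_n\chi_\alpha$ in irreducible
characters. The integrals on the right are thus bounded by $2^q$, and
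they tend to $f_\alpha$. Monotone convergence on the left and dominated
convergence on the right give (\ref{e:twist}).

\smallskip\noindent
\emph{The group $SU(2)$.} At an element with eigenvalues $e^{\pm it}$,
$0<t<\pi$, equation (\ref{e:nu}) reads
$\nu=\sum_{j\ge1}\sin jt/(j\sin t)=(\pi-t)/(2\sin t)$. Weyl's
integration formula gives
\[
I(1)=\frac2\pi\int_0^{\pi/2}t\cot t\,dt=\log2,\qquad
I(-1)=\frac2\pi\int_0^{\pi/2}t\tan t\,dt=\infty .
\]
The series in (\ref{e:twist}), ordered by dimension, are
$\sum(-1)^{j-1}/j$ and $\sum1/j$, which have these values.

\smallskip
In general $G=(SU(2)^p\times G')/Z_0$, where $G'$ is of the first kind
and $Z_0$ is finite and central. The left side of (\ref{e:pair}) is the
average over $z\in Z_0$ of the product of the integrals $I$ for the
factors. The average of $z_\alpha$ is $1$ if $\alpha$ descends to $G$
and $0$ otherwise. So the $n$-th partial sum in Theorem \ref{t:main} is
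the same average of products of the sums (\ref{e:twist}), cut off at
$n$ for each $SU(2)$. All these sums have limits in $(0,\infty]$, so we
may let $n\to\infty$. This completes the proof of
Theorem \ref{t:main}.\qed

\subsection{$\Si$ is a connected sum with the Klein bottle}

The results of \cite[\S3]{HJ} on Haar measure are contained in the
above. Proposition \ref{p:haar} with $r=1$ and (\ref{e:nu}) give
Witten's formula for one boundary component, as the density of a
pushforward of Haar measure. Using $\vol$ in place of $\vol_{\Gamma_j}$
in (\ref{e:glue}) removes the factors $H(\phi_j)$ from
Theorem \ref{t:main}. Finally, the boundary of a Klein bottle with one
hole has holonomy $g_1g_2g_1^{-1}g_2$, and
\[
\iint\chi_\alpha(g_1g_2g_1^{-1}g_2)\,dg_1\,dg_2
=\frac1{d_\alpha}\int_G\chi_\alpha^2\,dg=\frac{f_\alpha^2}{d_\alpha}.
\]
By (\ref{e:coef}) this holonomy has density $\kappa_2$. So
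(\ref{e:pair}) gives
\[
\int_{G^2}\Vol\Rep(\Si_\ell,g_1g_2g_1^{-1}g_2)\,d\vol
=\frac{\sharp Z(G)(\Vol G)^{2\ell+1}}{(2\pi)^{(2\ell-1)|G|-|T|}}
\sum_{\alpha=\bar\alpha}\frac1{d_\alpha^{2\ell}},
\]
which is the formula of \cite[\S3.3]{HJ}.

\appendix
\section{The area in the hyperbolic case}

Lemma \ref{l:area} also shortens the evaluation of $h(\phi)$, carried
out for integer $k$ in \cite[Appendix A]{HJ}. Use the coordinate
$z=\tau e^{i(\sigma-\phi/2)}$, and put $c=\coth L/\cos(\phi/2)$ and
$R=\sqrt{c^2-1}$. By \S\ref{ss:const} the third side satisfies
$|z|^2+1=2c\operatorname{Re}z$. It is the arc $z=c-Re^{-it}$,
$|t|\le t_0$, where $t_0<\pi/2$ and
$R\sin t_0=\tanh(L/2)\sin(\phi/2)$. On this arc
\[
w=z^k=\sum_{j\ge0}A_je^{-ijt},\qquad A_j=\binom kj c^{k-j}(-R)^j,
\]
with geometric convergence since $R<c$. The area of $w(\tri)$ is
$\frac12\operatorname{Im}\oint\bar w\,dw$, to which the radial sides
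contribute nothing. Hence
\[
kh(\phi)=-\sum_{j,p\ge0}jA_jA_p\,\frac{\sin((j-p)t_0)}{j-p},
\]
where the fraction means $t_0$ when $j=p$. This holds for every real
$k>1$, and the sum is finite when $k$ is an integer.

\end{document}
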